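\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\CR}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\title{Real realisations of rigid graphs in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

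\begin{document}
\maketitle

\begin{abstract}
Two basic questions about a minimally rigid graph are how many real realisations it can have with given edge lengths, and whether all of its complex realisations can be real at once.
We study both questions in the hyperbolic plane.
We prove that, when the edges are long, each complex solution of an associated system of cross-ratio equations accounts for $2^{n-3}$ real realisations of an $n$-vertex graph.
We use this to show that all complex realisations can be real for every planar minimally rigid graph that is one edge away from being bipartite, and we count these realisations exactly.
As a consequence, there are minimally rigid graphs with $\Omega(3.06^n)$ real hyperbolic realisations.
The best previous base, inherited from the Euclidean plane, was about $2.378$.
\end{abstract}

{\small \noindent \textbf{MSC2020:} 52C25, 14N10, 14P05, 05C10}

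{\small \noindent \textbf{Keywords:} rigid graph, hyperbolic framework, real realisation number, cross-ratio degree, quadrangulation, bipolar orientation}

\section{Introduction}\label{sec:intro}

A \emph{framework} in the Euclidean plane, the sphere or the hyperbolic plane $\HH^2$ consists of a finite simple graph $G=(V,E)$ and a \emph{realisation} $p$, which assigns a point to each vertex.
The graph is \emph{minimally rigid} if generic edge lengths determine the realisation locally, up to isometry, and no edge can be spared.
The same graphs have this property in all three geometries.
They are the graphs with $|E|=2|V|-3$ in which any $k\geq 2$ vertices span at most $2k-3$ edges \cite{Laman}.

The edge lengths of a minimally rigid graph usually admit many non-congruent realisations, and their number does depend on the geometry.
In the hyperbolic plane we consider two counts.
\begin{enumerate}
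\item The \emph{real realisation number} $r_\HH(G)$ is the largest number of non-congruent realisations in $\HH^2$ that share a generic choice of edge lengths.
\item The \emph{complex realisation number} $c_\HH(G)$ is the number of complex solutions of the same equations, up to congruence.
The hyperbolic plane and the sphere have the same complexification, so this is also the spherical realisation number studied in \cite{DG24,GGS20}.
\end{enumerate}
Clearly $r_\HH(G)\leq c_\HH(G)$.

Two questions about such counts have been much studied in the other two geometries.
The first, raised by Borcea and Streinu \cite{BS04}, asks how fast the largest count grows with the number $n$ of vertices.
For real realisations, Bartzos, Emiris, Legersk\'y and Tsigaridas \cite{BELT21} obtained lower bounds with base about $2.378$ in the Euclidean plane and about $2.519$ on the sphere.
The Euclidean bound carries over to $\HH^2$ by making the frameworks small.
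These bounds come from gluing together small graphs found by computer; see \cite{SRAL26} for recent searches in the complex case.
In the other direction, the bound of Bartzos, Emiris and Tzamos \cite{BET23} gives $c_\HH(G)=O(3.47^n)$.

The second question, which Jackson and Owen \cite{JO19} attribute to D.~Thurston, asks whether the edge lengths can be chosen so that every complex realisation is real.
In the Euclidean plane, the computations in \cite{JO19} show that this is not always possible.
We are not aware of earlier work on either question that is specific to $\HH^2$.

\subsection{Our contributions}

Our results exploit a degeneration that has no Euclidean or spherical counterpart: the vertices can be pushed towards the ideal boundary.

\subsubsection{Long edges and cross-ratios}

Place the $n$ vertices of a graph on the projective line.
Each $4$-cycle of the graph then has a cross-ratio.
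Given a list $\cT$ of $n-3$ four-cycles, the \emph{cross-ratio degree} $d(\cT)$ is the number of complex placements, up to M\"obius transformations, in which these cross-ratios take prescribed general values.
Our main tool converts this complex count into a real one.

\begin{restatable}{theorem}{longedges}\label{thm:long}
Let $G$ be a non-bipartite minimally rigid graph with $n\geq 4$ vertices, and let $\cT$ be a list of $n-3$ four-cycles of $G$.
Then $r_\HH(G)\geq 2^{n-3}\,d(\cT)$.
\end{restatable}

\subsubsection{Graphs for which every realisation can be real}

We next answer the hyperbolic version of Thurston's question for all planar minimally rigid graphs that become bipartite when one edge is deleted.
For $n\geq4$, these are exactly the graphs obtained from a quadrangulation $Q$ of the sphere by adding a diagonal $st$ of one face.
Let $N(Q,s,t)$ be the number of orientations of $Q$ in which $s$ and $t$ have outdegree $0$ and all other vertices have outdegree $2$.

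\begin{restatable}{theorem}{fullyreal}\label{thm:real}
Let $Q$ be a quadrangulation with $n$ vertices, let $s,t$ be opposite corners of a face, and let $G=Q+st$.
Then
\[
r_\HH(G)=c_\HH(G)=2^{n-3}\,N(Q,s,t).
\]
\end{restatable}

Felsner and Zickfeld \cite{FZ08} constructed quadrangulations with many such orientations.
Their result gives the following lower bound for the growth problem.

\begin{restatable}{theorem}{growth}\label{thm:growth}
For every sufficiently large $n$, there is a planar minimally rigid graph $G$ with $n$ vertices such that $r_\HH(G)=c_\HH(G)\geq \frac18\cdot 3.06^n$.
\end{restatable}

We do not settle either question in full.
The growth rate of the largest value of $r_\HH$ is only confined to the interval $[3.06,3.47]$, and we do not characterise all graphs with $r_\HH=c_\HH$.

Several ingredients are borrowed.
The limit of long edges is the one behind Penner's $\lambda$-lengths \cite{Penner}.
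The recursion for cross-ratio degrees is due to Goldner \cite{Goldner} and to Gallet, Grasegger and Schicho \cite{GGS20}; see also \cite{Silversmith}.
Our lower bound for the cross-ratio degree of a quadrangulation uses the fixed-energy harmonic functions of Abrams and Kenyon \cite{AK17}.
Our upper bound for $c_\HH$ is the multihomogeneous B\'ezout bound of Bartzos, Emiris and Schicho \cite{BES20}.
We include proofs of the forms of these results that we need.

\subsection{Layout of paper}

\Cref{sec:prelims} contains definitions and the results that we quote.
In \Cref{sec:cross} we show that a cross-ratio problem can have only real solutions, simultaneously for all choices of signs of the prescribed values.
In \Cref{sec:long} we turn these solutions into hyperbolic frameworks and prove \Cref{thm:long}.
In \Cref{sec:applications} we apply this to quadrangulations and prove \Cref{thm:real,thm:growth}.

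\section{Preliminaries}\label{sec:prelims}

The \emph{degree} of a rational map between irreducible complex varieties of equal dimension is the number of points in a general fibre.
It is $0$ if the map is not dominant.
We call a point \emph{regular} for a map if the derivative of the map at that point is invertible.

\subsection{Hyperbolic frameworks and realisation numbers}

Equip $\CC^3$ with the bilinear form $\langle x,y\rangle=x_0y_0-x_1y_1-x_2y_2$, and let $S=\{x\in\CC^3:\langle x,x\rangle=1\}$.
The hyperbolic plane is the set of real points of $S$ with $x_0>0$, and $\cosh\dist(x,y)=\langle x,y\rangle$.
We also use the upper half-plane model, in which
\begin{equation}\label{eq:halfplane}
\cosh\dist(z,z')-1=\frac{|z-z'|^2}{2\,\operatorname{Im}z\,\operatorname{Im}z'}.
\end{equation}
Two realisations in $\HH^2$ are \emph{congruent} if they differ by an isometry, possibly reversing orientation.
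Equivalently, they have the same distance between every pair of vertices.

For a set $V$ of size $n\geq 3$, let $\Sigma_V$ be the set of Gram matrices $(\langle p_u,p_v\rangle)_{u,v\in V}$ with $p\in S^V$.
These are the complex symmetric matrices of rank at most $3$ with unit diagonal, and they form an irreducible variety of dimension $2n-3$.
If $G=(V,E)$ is minimally rigid, then the projection $\pi_G\colon\Sigma_V\to\CC^E$ onto the entries indexed by edges is dominant (see \cite[Theorem 2.5]{DG24}).

\begin{definition}
Let $G$ be minimally rigid.
We define $c_\HH(G)$ to be the degree of $\pi_G$.
We define $r_\HH(G)$ to be the largest $k$ for which there is a non-empty open set of edge-length vectors in $\RR^E$, each of which is shared by at least $k$ pairwise non-congruent realisations in $\HH^2$.
\end{definition}

Non-congruent realisations have different Gram matrices, and a non-empty open subset of $\RR^E$ is Zariski dense in $\CC^E$.
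Hence $r_\HH(G)\leq c_\HH(G)$.

\subsection{Cross-ratios}

For distinct points $a,b,c,d\in\PP^1$ we set
\[
\CR(a,b,c,d)=\frac{(a-b)(c-d)}{(b-c)(d-a)}.
\]
A direct calculation gives $1-\CR(a,b,c,d)=\CR(a,c,b,d)$.

For a finite set $X$ with $|X|\geq3$, let $M_X$ be the space of injective maps $x\colon X\to\PP^1$ up to M\"obius transformations.
It has dimension $|X|-3$.
Each ordered quadruple $T=(a,b,c,d)$ of distinct elements of $X$ defines a function $\CR_T=\CR(x_a,x_b,x_c,x_d)$ on $M_X$.
These functions together separate the points of $M_X$.

\begin{definition}
A \emph{cross-ratio problem} on $X$ is a list $\cT=(T_1,\dots,T_m)$ of ordered quadruples, where $m=|X|-3$.
Its \emph{cross-ratio degree} $d(\cT)$ is the degree of the map
\[
\Phi_\cT=(\CR_{T_1},\dots,\CR_{T_m})\colon M_X\to\CC^m .
\]
When $m=0$ we have $d(\cT)=1$.
A $4$-cycle of a graph is regarded as a quadruple by listing its vertices in cyclic order.
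\end{definition}

We need the following standard properties of the compactification of $M_X$ by stable curves.

\begin{theorem}[\cite{Keel,Knudsen}]\label{thm:keel}
The space $M_X$ is a dense open subset of a smooth projective variety $\Mbar_X$, defined over $\RR$, with the following properties.
\begin{enumerate}
\item The boundary $\Mbar_X\setminus M_X$ is a union of distinct smooth irreducible divisors $D_{A|B}$, one for each partition $X=A\sqcup B$ with $|A|,|B|\geq2$.
Over $\RR$ we have $D_{A|B}\cong\Mbar_{A\cup\{*\}}\times\Mbar_{B\cup\{*\}}$, and the open subset $M_{A\cup\{*\}}\times M_{B\cup\{*\}}$ meets no other boundary divisor.
\item Each $\CR_T$ extends to a morphism $\Mbar_X\to\PP^1$.
If $T=(a,b,c,d)$, then its divisor of zeros is the sum of the $D_{A|B}$ with $a,b\in A$ and $c,d\in B$, each with multiplicity one.
\item If $T$ has two elements in each of $A$ and $B$, then $\CR_T$ is constant on $D_{A|B}$, with value $0$, $1$ or $\infty$.
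If $T$ has at least three elements in $A$, then the restriction of $\CR_T$ to $D_{A|B}$ is the function $\CR_{T'}$ on the first factor.
Here $T'$ is obtained from $T$ by replacing its element in $B$, if there is one, by $*$.
The same holds with $A$ and $B$ exchanged.
\end{enumerate}
\end{theorem}

\subsection{Quadrangulations and their orientations}\label{sec:quad}

A \emph{quadrangulation} is a simple graph $Q$ embedded in the sphere so that every face is bounded by a $4$-cycle.
If $Q$ has $n$ vertices, then it is bipartite and has $2n-4$ edges and $n-2$ faces.
Let $s,t$ be opposite corners of a face, which we call the \emph{root face}.
Any $k\geq3$ vertices span at most $2k-4$ edges of $Q$, so $Q+st$ is minimally rigid.

Conversely, let $G$ be a planar minimally rigid graph with $n\geq4$ vertices, and suppose that $G-e$ is bipartite.
Then $G-e$ is a planar bipartite graph with $2n-4$ edges.
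It is therefore a quadrangulation, and $e$ is a diagonal of one of its faces.

Colour the vertex class of $Q$ containing $s$ and $t$ black, and the other class white.
Joining the two black corners of every face gives a connected plane multigraph $H$ on the black vertices.
The edges of $H$ correspond to the faces of $Q$, and the faces of $H$ correspond to the white vertices.
We write $e_0=st$ for the edge in the root face.
Every face of $Q$ has four distinct corners, so no edge of $H$ is a loop or a bridge.
In particular, both $H$ and its dual remain connected when $e_0$ is deleted.

A \emph{bipolar orientation} of $H$ is an acyclic orientation in which $s$ is the only source and $t$ is the only sink.

\begin{theorem}[de Fraysseix, Ossona de Mendez and Rosenstiehl \cite{FOR95}; see also \cite{FFNO11}]\label{thm:bipolar}
The number of bipolar orientations of $H$ equals $N(Q,s,t)$.
\end{theorem}

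\begin{theorem}[Felsner and Zickfeld \cite{FZ08}]\label{thm:FZ}
For every sufficiently large $n$, there is a quadrangulation $Q$ with $n$ vertices, and a face of $Q$ with opposite corners $s,t$, such that $N(Q,s,t)\geq1.53^n$.
\end{theorem}

The examples in \Cref{thm:FZ} are built from square grids, and the base comes from Lieb's square ice constant $(4/3)^{3/2}=1.5396\ldots$ \cite{Lieb}.

\section{Real solutions of cross-ratio problems}\label{sec:cross}

The edge lengths of a hyperbolic framework will only determine the absolute values of the cross-ratios of its $4$-cycles.
We therefore need solutions that are real for every choice of signs.
We obtain them by letting the cross-ratios tend to zero one at a time.

\subsection{A recursion for the degree}

Let $\cT=(T_1,\dots,T_m)$ be a cross-ratio problem on $X$ with $m\geq1$, and write $T_1=(a,b,c,d)$.
We call a partition $X=A\sqcup B$ \emph{admissible} if
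\begin{enumerate}
\item $a,b\in A$ and $c,d\in B$;
\item none of $T_2,\dots,T_m$ has exactly two elements in $A$; and
\item exactly $|A|-2$ of $T_2,\dots,T_m$ have at least three elements in $A$.
\end{enumerate}
The other $|B|-2$ quadruples then have at least three elements in $B$.
Making the replacements in \Cref{thm:keel}(3), and keeping the order of the list, we obtain cross-ratio problems $\cT_A$ on $A\cup\{*\}$ and $\cT_B$ on $B\cup\{*\}$.

Let $\Phi'=(\CR_{T_2},\dots,\CR_{T_m})\colon\Mbar_X\to(\PP^1)^{m-1}$.
For an admissible partition, the restriction of $\Phi'$ to $D_{A|B}$ is $\Phi_{\cT_A}\times\Phi_{\cT_B}$, up to the order of the coordinates.

\begin{lemma}[cf.\ \cite{GGS20,Goldner}]\label{lem:recursion}
If $d(\cT)>0$, then $d(\cT)=\sum d(\cT_A)\,d(\cT_B)$, where the sum is over the admissible partitions.
\end{lemma}

\begin{proof}
Since $d(\cT)>0$, the morphism $\Phi'$ is surjective.
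Choose a general $\mu\in\CC^{m-1}$ and put $C=\Phi'^{-1}(\mu)$.
By generic smoothness, $C$ is a smooth projective curve, possibly disconnected, which meets every boundary divisor transversally.
The intersection of two boundary divisors has dimension at most $m-2$, so $C$ avoids it.

A general fibre of $\CR_{T_1}\colon C\to\PP^1$ has $d(\cT)$ points.
No component of $C$ is mapped to $0$, because no component lies in the boundary.
Hence $\CR_{T_1}$ has $d(\cT)$ zeros on $C$, counted with multiplicity.
By \Cref{thm:keel}(2) and transversality, all these zeros are simple.
Thus $d(\cT)$ is the sum of the degrees of $\Phi'|_{D_{A|B}}$ over the partitions that satisfy condition~(1).

If condition~(2) fails, then some coordinate of $\Phi'$ is constant on $D_{A|B}$.
If condition~(2) holds but condition~(3) fails, then the number of coordinates that depend only on one of the two factors exceeds the dimension of that factor.
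In both cases the degree is $0$.
For an admissible partition it is $d(\cT_A)\,d(\cT_B)$.
\end{proof}

\subsection{Well-separated values}

We say that a statement about $\lambda\in\RR_{>0}^m$ holds \emph{for well-separated $\lambda$} if
\[
\exists\varepsilon_m>0\ \ \forall\lambda_m<\varepsilon_m\ \ \exists\varepsilon_{m-1}>0\ \ \forall\lambda_{m-1}<\varepsilon_{m-1}\ \cdots\ \exists\varepsilon_1>0\ \ \forall\lambda_1<\varepsilon_1
\]
the statement is true.
Informally, this means that $\lambda_1\ll\dots\ll\lambda_m\ll1$.
If finitely many statements each hold for well-separated $\lambda$, then so does their conjunction.
Moreover, a statement that holds for well-separated values of a subsequence of the coordinates, and does not involve the others, holds for well-separated $\lambda$.

\begin{proposition}\label{prop:signs}
Let $\cT$ be a cross-ratio problem on $X$ with $m$ quadruples.
For well-separated $\lambda$ and every $\sigma\in\{\pm1\}^m$, the fibre
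\[
\Phi_\cT^{-1}(\sigma_1\lambda_1,\dots,\sigma_m\lambda_m)\subseteq M_X
\]
contains at least $d(\cT)$ real regular points.
\end{proposition}

\begin{proof}
We use induction on $m$.
There is nothing to prove if $m=0$ or $d(\cT)=0$, so we assume otherwise.

Apply the induction hypothesis to $\cT_A$ and $\cT_B$ for all admissible partitions.
For well-separated $(\lambda_2,\dots,\lambda_m)$ and any choice of signs, it gives at least $d(\cT_A)\,d(\cT_B)$ real points of
\[
M_{A\cup\{*\}}\times M_{B\cup\{*\}}\subseteq D_{A|B}
\]
that lie over $\mu=(\sigma_2\lambda_2,\dots,\sigma_m\lambda_m)$ and are regular for $\Phi'|_{D_{A|B}}$.
Points that come from different partitions are distinct, by \Cref{thm:keel}(1).
By \Cref{lem:recursion}, we obtain at least $d(\cT)$ points in total.

Let $P\in D_{A|B}$ be one of them.
It lies on no other boundary divisor.
By \Cref{thm:keel}(2), the function $\CR_{T_1}$ is a local equation for $D_{A|B}$ at $P$.
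Since $P$ is regular for $\Phi'|_{D_{A|B}}$, it is regular for $(\CR_{T_1},\Phi')$ on $\Mbar_X$.

We apply the inverse function theorem on the real locus of $\Mbar_X$.
For all sufficiently small $\lambda_1>0$ and both signs $\sigma_1$, it gives a real regular point near $P$ that lies over $(\sigma_1\lambda_1,\mu)$.
This point is not on $D_{A|B}$, because $\lambda_1\neq0$.
It is not on any other boundary divisor, because it is near $P$.
So it belongs to $M_X$.
For small $\lambda_1$, different choices of $P$ give different points.
There are only finitely many points $P$ and sign vectors $\sigma$, so a single bound on $\lambda_1$ works for all of them.
\end{proof}

\section{Frameworks with long edges}\label{sec:long}

We now place the vertices just above the real axis in the upper half-plane.
Their real parts will be close to the solutions from \Cref{prop:signs}.
Their imaginary parts supply the remaining $n$ degrees of freedom.

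\longedges*

\begin{proof}
Write $G=(V,E)$, $m=n-3$ and $\cT=(T_1,\dots,T_m)$.
We may assume that $d(\cT)>0$.
Put $K=2^md(\cT)$.
By \Cref{prop:signs}, there is $\lambda\in\RR_{>0}^m$ and there are $K$ distinct real points of $M_V$ that are regular for $\Phi_\cT$ and satisfy
\begin{equation}\label{eq:abs}
|\CR_{T_i}|=\lambda_i\qquad(1\leq i\leq m).
\end{equation}

Normalise these configurations so that three chosen vertices are at $0$, $1$ and $\infty$.
Then apply one real M\"obius transformation to all of them, sending to $\infty$ a point that none of them uses.
We obtain vectors $x^1,\dots,x^K\in\RR^V$, each with distinct entries, that agree at the three chosen vertices.
Let $U\subseteq\RR^V$ be the set of all vectors with distinct entries that take these values at the chosen vertices.
It is an $m$-dimensional coordinate chart on the real locus of $M_V$.

For $\varepsilon\in\RR$, $(x,y)\in U\times\RR^V$ and distinct $u,v\in V$, define
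\[
L^\varepsilon_{uv}(x,y)=\log\Big((x_u-x_v)^2+\varepsilon^2(e^{y_u}-e^{y_v})^2\Big)-y_u-y_v .
\]
This function is smooth in $(\varepsilon,x,y)$.
When $\varepsilon>0$, consider the realisation $z_v=x_v+\sqrt{-1}\,\varepsilon e^{y_v}$ in the upper half-plane.
By \eqref{eq:halfplane},
\begin{equation}\label{eq:length}
L^\varepsilon_{uv}(x,y)=\log\Big(2\varepsilon^2\big(\cosh\dist(z_u,z_v)-1\big)\Big).
\end{equation}
Let $L^\varepsilon=(L^\varepsilon_{uv})_{uv\in E}\colon U\times\RR^V\to\RR^E$.
Its source and target both have dimension $2n-3$.

\begin{claim}\label{claim:limit}
There are $w\in\RR^E$ and $y^1,\dots,y^K\in\RR^V$ such that each $(x^k,y^k)$ is a regular point of $L^0$ with $L^0(x^k,y^k)=w$.
\end{claim}

\begin{proof}
Define linear maps $\alpha\colon\RR^V\to\RR^E$ and $\beta\colon\RR^E\to\RR^m$ by
\[
(\alpha y)_{uv}=y_u+y_v,\qquad (\beta w)_i=w_{ab}-w_{bc}+w_{cd}-w_{da}\quad\text{for }T_i=(a,b,c,d).
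\]
The map $\alpha$ is injective, since $G$ is connected and not bipartite.
Also $\beta\alpha=0$.
We have $L^0(x,y)=L^0(x,0)-\alpha y$, and
\begin{equation}\label{eq:beta}
\big(\beta L^0(x,y)\big)_i=2\log|\CR_{T_i}(x)|.
\end{equation}
The right-hand side of \eqref{eq:beta} has invertible derivative in $x$ at each $x^k$.
In particular $\beta$ is surjective.
So $\ker\beta$ has dimension $n$, and therefore equals $\im\alpha$.

Choose $w$ with $(\beta w)_i=2\log\lambda_i$ for all $i$.
By \eqref{eq:abs} and \eqref{eq:beta}, the vector $L^0(x^k,0)-w$ lies in $\ker\beta$.
It therefore equals $\alpha y^k$ for some $y^k$, and then $L^0(x^k,y^k)=w$.

Suppose that $(\dot x,\dot y)$ is in the kernel of the derivative of $L^0$ at $(x^k,y^k)$.
Applying $\beta$ and using \eqref{eq:beta} gives $\dot x=0$.
Then $\alpha\dot y=0$, so $\dot y=0$.
\end{proof}

\begin{claim}\label{claim:distinct}
If $k\neq l$, then $L^0_{uv}(x^k,y^k)\neq L^0_{uv}(x^l,y^l)$ for some pair $u,v\in V$, not necessarily adjacent.
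\end{claim}

\begin{proof}
Suppose not.
Taking alternating sums as in \eqref{eq:beta}, we get $|\CR_T(x^k)|=|\CR_T(x^l)|$ for every ordered quadruple $T$.
A real number $\tau$ is determined by $|\tau|$ and $|1-\tau|$, and $1-\CR(a,b,c,d)=\CR(a,c,b,d)$.
Hence $x^k$ and $x^l$ have the same cross-ratios.
This is impossible, since they are distinct points of $M_V$.
\end{proof}

By \Cref{claim:limit} and the implicit function theorem, the following holds for all $(\varepsilon,w')$ in some neighbourhood of $(0,w)$.
The equation $L^\varepsilon=w'$ has $K$ solutions, which depend continuously on $(\varepsilon,w')$ and equal $(x^k,y^k)$ at $(0,w)$.
After shrinking the neighbourhood, \Cref{claim:distinct} shows that any two of these solutions differ in some $L^\varepsilon_{uv}$.

Fix a small $\varepsilon>0$.
By \eqref{eq:length}, the $K$ solutions are realisations of $G$ in $\HH^2$ with the same edge lengths, and any two of them differ in the distance between some pair of vertices.
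So they are pairwise non-congruent.
As $w'$ varies near $w$, the edge lengths fill an open set.
Therefore $r_\HH(G)\geq K$.
\end{proof}

\section{Applications}\label{sec:applications}

Throughout this section, $Q$ is a quadrangulation with vertex set $V$ of size $n$, the vertices $s,t$ are opposite corners of its root face, and $G=Q+st$.
The plane graph $H$ and its edge $e_0$ are as in \Cref{sec:quad}.

\subsection{The cross-ratio degree of a quadrangulation}

Fix a reference orientation of $H$.
Suppose that the edge $e$ runs from $u$ to $v$, with the white vertex $f$ on its left and the white vertex $g$ on its right.
Then the corresponding face of $Q$ is the $4$-cycle $T_e=(u,f,v,g)$.
The $n-3$ cycles $T_e$ with $e\neq e_0$ form a cross-ratio problem $\cT_Q$ on $V$.

In \Cref{sec:cross} we took the cross-ratios close to $0$ in order to control reality.
To count the solutions, it is easier to take them close to $1$.
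The limiting equations are then those of fixed-energy harmonic functions \cite{AK17}, whose solutions are critical points of a master function in the sense of Varchenko \cite{Varchenko}.

\begin{lemma}\label{lem:lower}
We have $d(\cT_Q)\geq N(Q,s,t)$.
\end{lemma}

\begin{proof}
Fix a white vertex $f_0$.
We use a variable $x_v$ for each black vertex $v$ and a variable $\eta_f$ for each white vertex $f$, normalised by
\[
x_s=0,\qquad x_t=1,\qquad \eta_{f_0}=0 .
\]
This leaves $n-3$ variables.
For $T_e=(u,f,v,g)$, write $\Delta_ex=x_v-x_u$ and $\Delta_e\eta=\eta_f-\eta_g$.

\begin{claim}\label{claim:energy}
The system $\Delta_ex\,\Delta_e\eta=1$ $(e\neq e_0)$ has at least $N(Q,s,t)$ regular solutions.
\end{claim}

\begin{proof}
Let $O$ be a bipolar orientation of $H$.
Let $P_O$ be the set of normalised real vectors $x$ that increase strictly along every edge of $O$.
This set is open and convex.
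It is non-empty, because $O$ has a linear extension that starts with $s$ and ends with $t$.
It is bounded, because every vertex lies on a directed path from $s$ to $t$.
Different orientations give disjoint sets.

The function $\sum_{e\neq e_0}\log|\Delta_ex|$ tends to $-\infty$ at the boundary of $P_O$, so it has a maximum at some $x\in P_O$.
Its partial derivatives vanish there.
This says that the flow $j_e=1/\Delta_ex$ on $H-e_0$ is conserved at all vertices other than $s$ and $t$.
A suitable value $j_{e_0}$ extends it to a circulation on $H$.
Since $H$ is a plane graph, this circulation equals $(\Delta_e\eta)_e$ for a unique normalised $\eta$.
The pair $(x,\eta)$ solves the system.

To see that this solution is regular, let $(\dot x,\dot\eta)$ be a real vector in the kernel of the Jacobian.
Then $\Delta_e\dot\eta=-\Delta_e\dot x/(\Delta_ex)^2$ for all $e\neq e_0$.
The vector $(\Delta_e\dot\eta)_e$ is a circulation, so it is orthogonal to $(\Delta_e\dot x)_e$.
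As $\Delta_{e_0}\dot x=0$, we obtain
\[
0=\sum_{e\neq e_0}\Delta_e\dot x\,\Delta_e\dot\eta=-\sum_{e\neq e_0}\frac{(\Delta_e\dot x)^2}{(\Delta_ex)^2}.
\]
Hence $\Delta_e\dot x=\Delta_e\dot\eta=0$ for all $e\neq e_0$.
Both $H$ and its dual are connected after the deletion of $e_0$, so $\dot x=0$ and $\dot\eta=0$.
The claim now follows from \Cref{thm:bipolar}.
\end{proof}

For $\varepsilon\neq0$, place each black vertex $v$ at $x_v$ and each white vertex $f$ at $1/(\varepsilon\eta_f)\in\PP^1$.
The vertices $s,t,f_0$ are then at $0,1,\infty$.
So the space $\CC^{n-3}$ of normalised pairs $(x,\eta)$ contains a dense open subset that is identified with $M_V$.
For $T_e=(u,f,v,g)$ we calculate
\begin{equation}\label{eq:nearone}
\frac{\CR_{T_e}-1}{\varepsilon}=\frac{\Delta_ex\,\Delta_e\eta}{(1-\varepsilon x_u\eta_g)(1-\varepsilon x_v\eta_f)} .
\end{equation}
At $\varepsilon=0$ the right-hand side is $\Delta_ex\,\Delta_e\eta$.
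By \Cref{claim:energy} and the implicit function theorem, for small $\varepsilon\neq0$ the rational map $(\CR_{T_e})_{e\neq e_0}$ on $\CC^{n-3}$ has at least $N(Q,s,t)$ regular points over $(1+\varepsilon,\dots,1+\varepsilon)$.

Fix such an $\varepsilon$.
By the inverse function theorem, all nearby fibres have at least $N(Q,s,t)$ points.
The complement of $M_V$ in $\CC^{n-3}$ has dimension less than $n-3$, so a general nearby fibre lies in $M_V$.
This proves the lemma.
\end{proof}

\subsection{Counting the complex realisations}

The matching upper bound is an instance of the bound in \cite{BES20}.

\begin{lemma}\label{lem:upper}
We have $c_\HH(G)\leq2^{n-3}N(Q,s,t)$.
\end{lemma}

\begin{proof}
Let $\kappa\in\CC^E$ be general, and fix $p_s,p_t\in S$ with $\langle p_s,p_t\rangle=\kappa_{st}$.
Consider the following system in the unknown vectors $p_v\in\CC^3$, for $v\neq s,t$:
\begin{equation}\label{eq:pinned}
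\langle p_v,p_v\rangle=1\quad(v\neq s,t),\qquad \langle p_u,p_v\rangle=\kappa_{uv}\quad(uv\in E(Q)).
\end{equation}

The vertices $s,t$ form a triangle of $G$ with a white corner of the root face.
Since $\kappa$ is general, the Gram matrix of this triangle is non-singular.
So every configuration with Gram matrix in $\pi_G^{-1}(\kappa)$ spans $\CC^3$, and is determined by its Gram matrix up to a unique orthogonal transformation.
The vectors $p_s,p_t$ span a non-degenerate plane, and exactly two orthogonal transformations fix this plane pointwise.
By Witt's theorem, each matrix in $\pi_G^{-1}(\kappa)$ therefore comes from exactly two solutions of \eqref{eq:pinned}.
Thus \eqref{eq:pinned} has exactly $2c_\HH(G)$ solutions.

We apply the multihomogeneous B\'ezout theorem \cite[Section 8.4]{SW05}, with one group of three variables for each $v\neq s,t$.
It bounds the number of isolated solutions by the coefficient of $\prod_{v\neq s,t}h_v^3$ in
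\[
\prod_{v\neq s,t}(2h_v)\prod_{uv\in E(Q)}(h_u+h_v),\qquad\text{where } h_s=h_t=0 .
\]
Choosing a term from each factor $h_u+h_v$ amounts to choosing a tail for each edge of $Q$.
The chosen terms contribute to the coefficient exactly when $s,t$ have outdegree $0$ and all other vertices have outdegree $2$.
So the coefficient is $2^{n-2}N(Q,s,t)$, and the lemma follows.
\end{proof}

\fullyreal*

\begin{proof}
The graph $G$ is minimally rigid.
It contains a triangle, so it is not bipartite.
By \Cref{lem:lower}, \Cref{thm:long} and \Cref{lem:upper},
\[
2^{n-3}N(Q,s,t)\leq2^{n-3}d(\cT_Q)\leq r_\HH(G)\leq c_\HH(G)\leq2^{n-3}N(Q,s,t).
\]
Hence equality holds throughout.
\end{proof}

\begin{example}
The number of bipolar orientations of $H$ is Crapo's beta invariant of $H$ \cite{GZ83}, so $r_\HH(G)$ can be computed by deletion and contraction.
For instance, let $H$ be the wheel with $k\geq3$ spokes, whose beta invariant is $k-1$.
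Then $n=2k+2$ and
\[
r_\HH(G)=c_\HH(G)=2^{2k-1}(k-1).
\]
When $k=3$, the graph $G$ is the cube with one face diagonal.
It has $64$ complex realisations, and all of them can be real.
\end{example}

\subsection{The largest number of real realisations}

\growth*

\begin{proof}
Take $Q$, $s$ and $t$ as in \Cref{thm:FZ}, and let $G=Q+st$.
This graph is planar and minimally rigid.
By \Cref{thm:real},
\[
r_\HH(G)=c_\HH(G)=2^{n-3}N(Q,s,t)\geq\tfrac18\cdot3.06^n .\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AK17}
A.~Abrams and R.~Kenyon.
Fixed-energy harmonic functions.
\emph{Discrete Analysis}, 2017:18, 2017.

\bibitem{BELT21}
E.~Bartzos, I.~Z. Emiris, J.~Legersk\'y and E.~Tsigaridas.
On the maximal number of real embeddings of minimally rigid graphs in $\RR^2$, $\RR^3$ and $S^2$.
\emph{Journal of Symbolic Computation}, 102:189--208, 2021.

\bibitem{BES20}
E.~Bartzos, I.~Z. Emiris and J.~Schicho.
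On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs.
\emph{Applicable Algebra in Engineering, Communication and Computing}, 31:325--357, 2020.

\bibitem{BET23}
E.~Bartzos, I.~Z. Emiris and C.~Tzamos.
An asymptotic upper bound for graph embeddings.
\emph{Discrete Applied Mathematics}, 327:157--177, 2023.

\bibitem{BS04}
C.~Borcea and I.~Streinu.
The number of embeddings of minimally rigid graphs.
\emph{Discrete \& Computational Geometry}, 31:287--303, 2004.

\bibitem{DG24}
S.~Dewar and G.~Grasegger.
The number of realisations of a rigid graph in Euclidean and spherical geometries.
\emph{Algebraic Combinatorics}, 7(6), 2024.

\bibitem{FFNO11}
S.~Felsner, \'E.~Fusy, M.~Noy and D.~Orden.
Bijections for Baxter families and related objects.
\emph{Journal of Combinatorial Theory, Series A}, 118:993--1020, 2011.

\bibitem{FZ08}
S.~Felsner and F.~Zickfeld.
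On the number of planar orientations with prescribed degrees.
\emph{Electronic Journal of Combinatorics}, 15:R77, 2008.

\bibitem{FOR95}
H.~de Fraysseix, P.~Ossona de Mendez and P.~Rosenstiehl.
Bipolar orientations revisited.
\emph{Discrete Applied Mathematics}, 56:157--179, 1995.

\bibitem{GGS20}
M.~Gallet, G.~Grasegger and J.~Schicho.
Counting realizations of Laman graphs on the sphere.
\emph{Electronic Journal of Combinatorics}, 27(2):P2.5, 2020.

\bibitem{Goldner}
C.~Goldner.
Generalizing tropical Kontsevich's formula to multiple cross-ratios.
\emph{Electronic Journal of Combinatorics}, 27(4), 2020.

\bibitem{GZ83}
C.~Greene and T.~Zaslavsky.
On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs.
\emph{Transactions of the American Mathematical Society}, 280:97--126, 1983.

\bibitem{JO19}
B.~Jackson and J.~C. Owen.
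Equivalent realisations of a rigid graph.
\emph{Discrete Applied Mathematics}, 256:42--58, 2019.

\bibitem{Keel}
S.~Keel.
Intersection theory of moduli space of stable $n$-pointed curves of genus zero.
\emph{Transactions of the American Mathematical Society}, 330:545--574, 1992.

\bibitem{Knudsen}
F.~F. Knudsen.
The projectivity of the moduli space of stable curves, II: the stacks $M_{g,n}$.
\emph{Mathematica Scandinavica}, 52:161--199, 1983.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{Journal of Engineering Mathematics}, 4:331--340, 1970.

\bibitem{Lieb}
E.~H. Lieb.
Residual entropy of square ice.
\emph{Physical Review}, 162:162--172, 1967.

\bibitem{Penner}
R.~C. Penner.
The decorated Teichm\"uller space of punctured surfaces.
\emph{Communications in Mathematical Physics}, 113:299--339, 1987.

\bibitem{Silversmith}
R.~Silversmith.
Cross-ratio degrees and perfect matchings.
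\emph{Proceedings of the American Mathematical Society}, 150:5057--5072, 2022.

\bibitem{SRAL26}
O.~Slyvka, J.~Rube\v{s}, R.~Alves and J.~Legersk\'y.
Learning minimally rigid graphs with high realization counts.
arXiv:2605.12427, 2026.

\bibitem{SW05}
A.~J. Sommese and C.~W. Wampler.
\emph{The Numerical Solution of Systems of Polynomials Arising in Engineering and Science}.
World Scientific, 2005.

\bibitem{Varchenko}
A.~Varchenko.
Critical points of the product of powers of linear functions and families of bases of singular vectors.
\emph{Compositio Mathematica}, 97:385--401, 1995.

\end{thebibliography}
}

\end{document}
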